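\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\real}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NORMAL}{\mathcal{N}}
\newcommand{\snr}{\mathsf{snr}}
\newcommand{\Pihat}{\widehat{\Pi}}
\newcommand{\Pihatml}{\widehat{\Pi}_{\mathsf{ML}}}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\begin{center}
{\bf\LARGE Linear Regression with an Unknown Permutation:\\[4pt]
A Short Proof of Exact Recovery}

\vspace*{.2in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Suppose that $y=\Pi^*Ax^*+w$, where $A$ is an $n\times d$ standard Gaussian matrix, $w$ is noise, and both the permutation $\Pi^*$ and the vector $x^*$ are unknown. Pananjady, Wainwright and Courtade proved that for every $d<n$, maximum likelihood recovers $\Pi^*$ once the signal-to-noise ratio exceeds $n^{Cn/(n-d)}$. We give a one-page proof with explicit constants. It uses the smallest gap between $n$ Gaussian magnitudes and a comparison of two volumes, and it needs no cycle decomposition, case analysis or concentration inequality. The original statement omits a constant factor in its error exponent. We show that this factor is necessary, and our proof gives its best possible value.
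\end{abstract}

\section{Introduction}

In shuffled linear regression, the responses reach the statistician in an unknown order. The observations are a matrix $A\in\real^{n\times d}$ and the vector
\begin{align}
y=\Pi^*Ax^*+w, \label{eq:model}
\end{align}
where $\Pi^*$ is a permutation matrix, $x^*\in\real^d$, and $w$ has independent $\NORMAL(0,\sigma^2)$ entries. The question is how large $\snr:=\|x^*\|_2^2/\sigma^2$ must be for $\Pi^*$ to be recoverable when $A$ is Gaussian.

The main theorem of Pananjady, Wainwright and Courtade \cite[Theorem 1]{PWC} gives a sufficient condition for every $d<n$. Its proof estimates, for each wrong permutation, the chance that it fits better than $\Pi^*$. The estimate has to improve with the Hamming distance from $\Pi^*$ in order to survive a union bound, and most of the work goes into this dependence. We show that the dependence is not needed. A single gap statistic separates all wrong permutations from the truth at once.

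\subsection{Related work}

\subsubsection{Latent vector estimation}
Unnikrishnan et al.\ \cite{UHV} determine when the noiseless model identifies every $x^*$. Hsu et al.\ \cite{HSS} recover a fixed $x^*$ from noiseless data by lattice reduction, and give an approximation scheme for the least squares problem. Their noiseless analysis, like ours, combines anti-concentration with a crude union bound.

\subsubsection{Latent permutation estimation}
The closest work is \cite{PWC}, and we know of no other proof of its theorem that covers every $d<n$. That proof uses a three-colouring of the cycles of a permutation, lower tails of $\chi^2$ variables, an analysis of differences of projected noise, a random projection bound from \cite{DG}, and a sum over Hamming distances. We keep two of its ideas. One is to factor a residual into its value for $d=1$ and the shrinkage caused by a random projection \cite[Lemma 5]{PWC}. The other is the Cauchy--Schwarz step that opens the proof of \cite[Lemma 3]{PWC}. Both are worked out in full below.

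Lufkin, Wu and Xu \cite{LWX} find the sharp threshold $\snr=n^{4+o(1)}$ when $d=o(n)$. They use moment generating functions indexed by cycle type, a net over $x$, and separate arguments for near and far permutations. Zhang et al.\ \cite{ZSL} study several response vectors with a common permutation.

Smallest-gap arguments are familiar when the signal is known or has already been estimated; see \cite{CD} and the sorting step in \cite{SB}. Here we apply one to the magnitudes of the signal entries, which makes it insensitive to an unknown scale and sign. Our lower bounds use standard ideas: the error of sorting is linear in the noise level \cite{JDC}, and disjoint transpositions produce many chances to fail \cite{KN}.

\subsection{Contributions}
Our main contribution is a short, self-contained proof of the recovery theorem of \cite{PWC} for all $d<n$. As printed, that theorem is false for large values of its parameter $\epsilon$, because a constant in front of $\epsilon$ is dropped at the end of its proof. We prove the theorem with the optimal such constant. Our result implies the printed form throughout the range where that form can hold. To justify these claims we prove a simple lower bound, whose argument also gives the strong converse \cite[Theorem 2]{PWC}.

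\subsection{Organization}
Section~\ref{sec:setting} fixes the setting. Section~\ref{sec:results} states the results and compares them with \cite{PWC}. The whole proof of the recovery theorem is in Section~\ref{sec:upper}, and the lower bounds are proved in Section~\ref{sec:lower}.

\section{Background and problem setting}\label{sec:setting}

\subsection{Notation}
We write $\mathcal{P}_n$ for the set of $n\times n$ permutation matrices, and associate with $\Pi\in\mathcal{P}_n$ the permutation $\pi$ for which $(\Pi a)_i=a_{\pi(i)}$. The orthogonal complement of a vector $a$ is $a^\perp$, and $\Phi$ is the standard normal distribution function.

\subsection{Formal problem setting and permutation recovery}
Throughout, $1\le d<n$, the vector $x^*\neq0$ is fixed, and $\sigma>0$. The entries of $A$ are independent standard Gaussians, and $w\sim\NORMAL(0,\sigma^2I_n)$ is independent of $A$. The maximum likelihood estimator is
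\begin{align*}
\Pihatml\in\arg\min_{\Pi\in\mathcal{P}_n}\ \min_{x\in\real^d}\|y-\Pi Ax\|_2,
\end{align*}
with ties broken arbitrarily. Probabilities are taken over both $A$ and $w$.

\section{Main results}\label{sec:results}

\subsection{Statistical limits of exact permutation recovery}
We start with the sufficient condition.

\begin{theorem}\label{thm:upper}
For any $d<n$, any $\Pi^*\in\mathcal{P}_n$ and any $\epsilon\ge0$, if
\begin{align}
\log\snr\ \ge\ \Big(5+\frac{2n+4\epsilon}{n-d}+4\epsilon\Big)\log n, \label{eq:cond}
\end{align}
then $\Pr\{\Pihatml\ne\Pi^*\}\le3n^{-2\epsilon}$. In particular, for $\epsilon\le n$ this bound holds whenever
\begin{align}
\log\snr\ \ge\ \Big(11\,\frac{n}{n-d}+4\epsilon\Big)\log n. \label{eq:cond2}
\end{align}
\end{theorem}

The next result limits what any estimator can do.

\begin{theorem}\label{thm:lower}
Let $\Pi^*$ be uniform on $\mathcal{P}_n$ and independent of $(A,w)$. Let $\Pihat$ be any estimator, possibly depending on $x^*$ and $\sigma$.
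\begin{enumerate}
\item[(a)] If $\snr\ge1$, then $\Pr\{\Pihat\ne\Pi^*\}\ge\frac14\,\snr^{-1/2}$.
\item[(b)] If $\snr\le n^2$, then $\Pr\{\Pihat\ne\Pi^*\}\ge1-2e^{-cn}$ for an absolute constant $c>0$.
\end{enumerate}
\end{theorem}

Part (b) contains \cite[Theorem 2]{PWC}. That theorem assumes $2+\log(1+\snr)\le(2-\delta)\log n$ for some $\delta\in(0,2)$, and bounds the success probability by $c_3e^{-c_4n\delta}$.

\subsection{Comparison with the original statement}
For a number $\kappa>0$, consider the claim that there are absolute constants $c_1,c_2>0$ such that, for all $d<n$ and $0<\epsilon<\sqrt n$,
\begin{align}
\log\snr\ge\Big(c_1\frac{n}{n-d}+\kappa\epsilon\Big)\log n
\quad\Longrightarrow\quad
\Pr\{\Pihatml\ne\Pi^*\}\le c_2n^{-2\epsilon}. \label{eq:claim}
\end{align}
Theorem 1 of \cite{PWC} is printed with $\kappa=1$. Its proof, however, starts from the hypothesis $c\log\snr\ge(1+\epsilon+\frac{2cn}{n-d})\log n$ for a small unspecified constant $c$. It therefore addresses $\kappa=1/c$, and this factor disappears when the constants are renamed.

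Theorem~\ref{thm:upper} proves \eqref{eq:claim} with $\kappa=4$, $c_1=11$ and $c_2=3$. No smaller $\kappa$ is possible. To see this, take equality in the hypothesis of \eqref{eq:claim}, average its conclusion over $\Pi^*$, and compare with Theorem~\ref{thm:lower}(a). The result is
\begin{align}
(4-\kappa)\,\epsilon\ \le\ c_1\frac{n}{n-d}+\frac{2\log(4c_2)}{\log n}. \label{eq:obstruction}
\end{align}
For $\kappa<4$, this fails when $d=1$, $\epsilon=n^{1/3}$ and $n$ is large.

By \eqref{eq:obstruction}, the printed form $\kappa=1$ can hold only on a range $\epsilon\le K\frac{n}{n-d}$ with $K$ constant. On every such range it follows from \eqref{eq:cond2}, with $c_1=11+3K$ and $c_2=3$.

\section{Proofs of main results}

\subsection{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

Let $a:=Ax^*/\|x^*\|_2\sim\NORMAL(0,I_n)$, and let $P$ be the orthogonal projection onto $\mathrm{range}(A)^\perp$. Define
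\begin{align*}
v_\Pi:=\Pi a-\frac{\langle\Pi a,a\rangle}{\|a\|_2^2}\,a
\qquad\text{and}\qquad
\gamma:=\min_{i<j}\big||a_i|-|a_j|\big|.
\end{align*}
Thus $v_\Pi$ is the component of $\Pi a$ orthogonal to $a$. The first lemma says that none of these vectors is short.

\begin{lemma}\label{lem:gap}
We have $\|v_\Pi\|_2\ge\gamma$ for every $\Pi\ne I$, and $\Pr\{\gamma\le t\}\le n^2t$ for every $t\ge0$.
\end{lemma}

The second lemma says that $P$ is unlikely to shrink any given one of them by much.

\begin{lemma}\label{lem:proj}
Conditionally on $a$, for any fixed nonzero $v\in a^\perp$ and any $\tau>0$,
\begin{align*}
\Pr\big\{\|Pv\|_2\le\tau\|v\|_2 \,\big|\, a\big\}\le2^{(n-1)/2}\,\tau^{n-d}.
\end{align*}
\end{lemma}

We deduce the theorem first, and then prove the two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The residual of a permutation $\Pi$ is $\min_x\|y-\Pi Ax\|_2=\|P\Pi^\top y\|_2$, and that of $\Pi^*$ is at most $\|w\|_2$. Suppose that $\Pihatml\ne\Pi^*$, and put $\Pi:=\Pihatml^\top\Pi^*\ne I$. The triangle inequality and $Pa=0$ give
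\begin{align*}
\|w\|_2\ \ge\ \|P\Pihatml^\top y\|_2\ \ge\ \|x^*\|_2\|P\Pi a\|_2-\|w\|_2\ =\ \|x^*\|_2\|Pv_\Pi\|_2-\|w\|_2 .
\end{align*}
Fix $\tau>0$. Since $\|v_\Pi\|_2\ge\gamma$, an error forces one of two events:
\begin{align*}
\|Pv_\Pi\|_2\le\tau\|v_\Pi\|_2\ \text{ for some }\Pi\ne I,
\qquad\text{or}\qquad
\gamma\le\frac{2\|w\|_2}{\tau\|x^*\|_2}.
\end{align*}
For the first event, apply Lemma~\ref{lem:proj} to each $v_\Pi$, which depends only on $a$ and is almost surely nonzero. For the second, apply Lemma~\ref{lem:gap} conditionally on $w$. This yields
\begin{align}
\Pr\{\Pihatml\ne\Pi^*\}
\ \le\ n!\,2^{(n-1)/2}\tau^{n-d}+\frac{2n^2\,\EE\|w\|_2}{\tau\|x^*\|_2}
\ \le\ n^n\tau^{n-d}+\frac{2n^{5/2}}{\tau\sqrt{\snr}}, \label{eq:master}
\end{align}
where we used $\EE\|w\|_2\le\sigma\sqrt n$ and $n^n/n!=\prod_{k=1}^{n-1}(1+1/k)^k\ge2^{n-1}$.

Choose $\tau=n^{-(n+2\epsilon)/(n-d)}$. The first term on the right of \eqref{eq:master} equals $n^{-2\epsilon}$. Condition \eqref{eq:cond} says that $\tau\sqrt{\snr}\ge n^{5/2+2\epsilon}$, so the second term is at most $2n^{-2\epsilon}$. Finally, for $\epsilon\le n$ we have $5+\frac{2n+4\epsilon}{n-d}\le\frac{11n}{n-d}$, so \eqref{eq:cond2} implies \eqref{eq:cond}.
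\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:gap}}
For $\Pi\ne I$, we have
\begin{align*}
\|v_\Pi\|_2^2=\|a\|_2^2-\frac{\langle\Pi a,a\rangle^2}{\|a\|_2^2}
\ \stackrel{\sf(i)}{\ge}\ \|a\|_2^2-\sum_{i=1}^n|a_i||a_{\pi(i)}|
=\frac12\sum_{i=1}^n\big(|a_i|-|a_{\pi(i)}|\big)^2
\ \stackrel{\sf(ii)}{\ge}\ \gamma^2 .
\end{align*}
Step {\sf(i)} uses $|\langle\Pi a,a\rangle|\le\|a\|_2^2$ and the triangle inequality. Step {\sf(ii)} holds because $\pi$ moves at least two indices.

If $\gamma\le t$, then one of the $n(n-1)$ variables $a_i\pm a_j$ with $i<j$ lies in $[-t,t]$. Each is $\NORMAL(0,2)$, with density less than $1/2$, so each does so with probability at most $t$. \qed

\subsubsection{Proof of Lemma~\ref{lem:proj}}
Put $u:=x^*/\|x^*\|_2$ and write $A=au^\top+B$. The Gaussian matrix $B=A(I-uu^\top)$ is independent of $a$, and $QB$ has the same law as $B$ for every orthogonal $Q$. Condition on $a$. If $Qa=a$, then $QA$ has the same law as $A$, so $\|Pv\|_2$ has the same law as $\|PQ^\top v\|_2$. Averaging over a uniformly random orthogonal $Q$ that fixes $a$, we may replace $v$ by a point $z$ that is uniform in the unit ball $\mathbb{B}$ of $a^\perp$ and independent of $P$.

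Now fix $P$ as well. Almost surely, its range is an $(n-d)$-dimensional subspace of $a^\perp$. The probability to be bounded is $\vol(S)/\vol(\mathbb{B})$, where $S:=\{z\in\mathbb{B}:\|Pz\|_2\le\tau\|z\|_2\}$. The linear map
\begin{align*}
z\mapsto\tau^{-1}Pz+(z-Pz)
\end{align*}
of $a^\perp$ has determinant $\tau^{-(n-d)}$. It sends $S$ into $\sqrt2\,\mathbb{B}$, since on $S$ the two summands are orthogonal and have norm at most $1$. Hence $\tau^{-(n-d)}\vol(S)\le2^{(n-1)/2}\vol(\mathbb{B})$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

Given $(y,A)$, the posterior probability of $\Pi$ is an increasing function of $\langle y,\Pi a\rangle$. By the rearrangement inequality, the estimator with the smallest error probability arranges the entries of $a$ in the same order as those of $y$. It succeeds exactly when the entries of $a$ and of $\sqrt{\snr}\,a+g$ are in the same order, where $g:=(\Pi^*)^\top w/\sigma\sim\NORMAL(0,I_n)$ is independent of $a$.

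\paragraph{Part (a):} Let $U:=a_1-a_2$ and $V:=g_1-g_2$. Sorting fails if $U$ and $\sqrt{\snr}\,U+V$ have opposite signs. The law of $(U,V)$ is rotation invariant, so this has probability $\frac1\pi\arctan(\snr^{-1/2})$. The claim follows because $\arctan s\ge\pi s/4$ on $[0,1]$.

\paragraph{Part (b):} Suppose that $n\ge4$, and let $k:=\lfloor n/4\rfloor\ge n/7$. Each $a_i$ lies in $[-1,1]$ with probability greater than $2/3$. By Hoeffding's inequality, at least $n/2$ of them do so, except with probability $e^{-n/18}$. Condition on such an $a$, list these entries in increasing order, and pair off neighbours. This gives $k$ disjoint pairs whose gaps $\delta_1,\dots,\delta_k$ have sum at most $2$. The pairs keep their order independently, so sorting succeeds with conditional probability at most
\begin{align*}
\prod_{j=1}^k\Phi\big(\delta_j\sqrt{\snr/2}\big)
\ \stackrel{\sf(i)}{\le}\ \Phi\big(\sqrt{2\,\snr}/k\big)^k
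\ \stackrel{\sf(ii)}{\le}\ \Phi(10)^{n/7}.
\end{align*}
Step {\sf(i)} uses the AM--GM inequality and the concavity of $\Phi$ on $[0,\infty)$. Step {\sf(ii)} uses $\snr\le n^2$ and $k\ge n/7$. The success probability is therefore at most $2e^{-cn}$, with $c:=\min\{\frac1{18},-\frac17\log\Phi(10)\}$. For $n\le3$ this bound exceeds $1$, and there is nothing to prove. \qed

\section{Discussion}
The proof of Theorem~\ref{thm:upper} uses only that $w$ is independent of $A$ and that $\EE\|w\|_2\le\sigma\sqrt n$. The theorem therefore holds for least squares under biased, dependent or heavy-tailed noise. Exact minimization is not needed either. Any estimator whose residual is at most $\lambda$ times the minimum has error probability at most $(2+\lambda)n^{-2\epsilon}$ under \eqref{eq:cond}, since the factor $2$ in \eqref{eq:master} simply becomes $1+\lambda$.

The coefficient of $\epsilon$ in \eqref{eq:cond2} is optimal, but the constant $11$ is not. For $d=o(n)$, condition \eqref{eq:cond} asks for $\snr\ge n^{7+o(1)}$, while the longer argument of \cite{LWX} reaches the sharp exponent $4$. The sharp exponent when $d$ is proportional to $n$, a question raised in \cite{LWX}, is not determined here.

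\end{document}
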